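\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amsfonts,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Secretary Matching with Ordinal Information:\\ Below $3$, but Above $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the matching secretary problem, the vertices of an edge-weighted graph arrive in random order and a heavy matching has to be built online. With access to numerical weights, the optimal competitive ratio is $e$ for bipartite graphs with one online side and $12/5$ for general graphs. We study the \emph{ordinal model} of Hoefer and Kodric, in which edges can only be compared. The best ratios stated so far for this model are twice as large, namely $2e\approx5.44$ and $4.8$.

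We give efficient ordinal algorithms with ratio $2.885$ for bipartite graphs and $2.864$ for general graphs. We also show that the loss cannot be removed entirely: no ordinal algorithm is $2.719$-competitive for bipartite graphs or $2.427$-competitive for general graphs. Thus, in contrast to the matroid secretary problem, ordinal information is strictly weaker than cardinal information for both matching problems.
\end{abstract}

\section{Introduction}

In the secretary problem, $n$ candidates are inspected in random order, and each must be hired or dismissed on the spot. A simple stopping rule hires the best one with probability $1/e$, which is asymptotically optimal~\cite{Dynkin}. This rule never looks at a number. It only compares candidates with each other.

A natural extension has several jobs to fill, and every candidate has a separate value for every job~\cite{KP}. Kesselheim et al.~\cite{KRTV} showed that the ratio $e$ can still be achieved for this bipartite matching problem. When all vertices of a general graph arrive online, Ezra et al.~\cite{EFGT} showed that the optimal ratio is $12/5$. Both algorithms compute a maximum-weight matching in every round, and so they depend on numerical weights.

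Hoefer and Kodric~\cite{HK} asked what can be done with comparisons alone. They replaced the maximum-weight matching by the greedy matching and obtained the ratio $2e$ for bipartite graphs. Here the factor $e$ pays for not knowing the future, and the factor $2$ pays for not knowing the weights. For matroids it is now known that the second kind of ignorance costs nothing, since there is an $e$-competitive ordinal algorithm~\cite{ABHHMS}. In this paper we ask whether the same is true for matching. We show that the cost is small but positive.

\subsection{Our Contribution}

Our main result is an ordinal algorithm for bipartite matching with ratio below $2.885$ (Theorem~\ref{thm:bip}). This is within $7\%$ of the cardinal optimum. The algorithm runs greedy only on offline vertices that are still available, so no proposed edge is ever lost to a conflict. By discarding offline vertices at suitable moments, it keeps the available set an independent random sample. The analysis then reduces to greedy on a graph in which both sides are sampled. As time passes, one sample becomes denser and the other sparser, and we use this monotonicity to trade gains at one time against losses at another.

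One would like to reach the ratio $e$. We prove that this is impossible, even with two offline vertices: no ordinal algorithm is $2.719$-competitive, whereas $e=2.71828\ldots$ (Theorem~\ref{thm:biplower}).

For general graphs we obtain a ratio below $2.864$ (Theorem~\ref{thm:gen}), and we rule out the ratio $2.427>12/5$ (Theorem~\ref{thm:genlower}). Table~\ref{tab} summarizes the results. Both algorithms run in expected polynomial time, and their guarantees hold for every $n$ without lower-order terms. We do not determine the exact optimal ordinal ratios, which remain open.

\begin{table}[t]
\centering
\begin{tabular}{@{}lcccc@{}}\toprule
 & cardinal optimum & previous ordinal ratio & new ratio & new lower bound\\\midrule
bipartite & $e$ \cite{KRTV} & $2e$ \cite{HK} & $2.885$ & $2.719$\\
general & $2.4$ \cite{EFGT} & $8.78$ \cite{HK}, $4.8$ \cite{EFGT} & $2.864$ & $2.427$\\\bottomrule
\end{tabular}
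\caption{Competitive ratios for secretary matching with vertex arrivals.}
\label{tab}
\end{table}

Section~\ref{sec:bip} treats bipartite graphs and Section~\ref{sec:gen} treats general graphs. Two longer calculations for the lower bounds appear in the Appendix.

\section{Preliminaries and Related Work}

An instance is a graph with non-negative edge weights $w$ and a fixed strict total order $\succ$ on the edges, such that $f\succ f'$ implies $w(f)\ge w(f')$. In the \emph{bipartite} problem, the side $R$ is present from the start and the $n$ vertices of the side $L$ arrive in uniformly random order. In the \emph{general} problem, all $n$ vertices arrive in uniformly random order. An arriving vertex reveals its edges to the vertices already present. At that moment, and only then, one of these edges may be added to the matching $M$. An \emph{ordinal} algorithm knows $n$ and sees the order of the revealed edges, but no weights. It is $\rho$-competitive if $\Ex[w(M)]\ge w(M^*)/\rho$ on every instance, where $M^*$ is a maximum-weight matching. In the lower bounds we name the vertices at random, so the names can be counted among the algorithm's random bits.

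A \emph{prefix} is a set $F$ consisting of the first few edges in the order $\succ$. We write $\nu(F)$ for the maximum cardinality of a matching in $F$. The following is a form of the reduction to $0$--$1$ weights in~\cite{HK}.

\begin{lemma}\label{lem:prefix}
An ordinal algorithm is $(1/c)$-competitive if and only if $\Ex|M\cap F|\ge c\,\nu(F)$ for every instance and every prefix $F$.
\end{lemma}
\begin{proof}
For necessity, give weight $1$ to the edges in $F$ and weight $0$ to the rest. For sufficiency, each set $F_\theta=\{f: w(f)>\theta\}$ is a prefix, so
\[
\Ex[w(M)]=\int_0^\infty \Ex|M\cap F_\theta|\,d\theta\ge c\int_0^\infty|M^*\cap F_\theta|\,d\theta=c\,w(M^*).\qedhere
\]
\end{proof}

Our algorithms work in continuous time. They draw $n$ independent uniform numbers in $[0,1]$ and treat the $i$-th smallest as the time of the $i$-th arrival. The arrival times of the vertices are then independent and uniform. A \emph{$p$-sample} of a set contains each element independently with probability $p$. We write $U+v$ for $U\cup\{v\}$, $U-v$ for $U\setminus\{v\}$, and $x_+$ for $\max\{x,0\}$.

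For a vertex set $U$, the \emph{greedy matching} $\Gamma(U)$ is obtained by scanning the edges inside $U$ from best to worst and taking every edge whose endpoints are both uncovered. For a prefix $F$, we let $\Gamma_F(U)=\Gamma(U)\cap F$. This is the result of scanning only the edges of $F$, so it is a maximal matching among the edges of $F$ inside $U$. Our algorithms access the order only through $\Gamma$. Hence, as in~\cite{HK}, it suffices to know the preference list of every vertex.

\begin{lemma}\label{lem:edge}
Let $uv\in F$ and $u,v\notin U$. If $\Gamma_F(U+u)$ does not cover $u$ and $\Gamma_F(U+v)$ does not cover $v$, then $uv\in\Gamma_F(U+u+v)$.
\end{lemma}
\begin{proof}
By maximality, the run on $U+u+v$ takes an edge at $u$ or $v$. Let $f$ be the first one. Before $f$, all three runs take the same edges. If $f\ne uv$, then the run on $U+u$ or the run on $U+v$ also takes $f$, a contradiction.
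\end{proof}

\subsection{Related Work}

Korula and P\'al~\cite{KP} gave an $8$-competitive algorithm for the bipartite problem, based on greedy. Kaplan et al.~\cite{KNR} showed that its exact ratio, with the best sample size, is $3+2\sqrt2\approx5.83$. They proved that greedy on a $p$-sample of $L$ and all of $R$ obtains a $p/(1+p)$ fraction of the optimum. Inserting this bound into the analysis of~\cite{HK} would give a ratio of about $4.31$. Our Lemmas~\ref{lem:greedy} and~\ref{lem:greedygen} extend their argument, which splits each greedy edge between its endpoints, to samples of all vertices. Combining such a split with monotonicity is familiar from the analysis of Ranking~\cite{DJK}.

Recomputing a matching in every round and viewing the newest vertex as a random member of the sample is the approach of~\cite{KRTV}. Ezra et al.~\cite{EFGT} added exact control of the probability that a vertex is available, and they noted that their algorithm gives the ordinal ratio $24/5$. The first phase of our algorithm for general graphs is a continuous-time version of theirs.

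For matroids, Soto et al.~\cite{STV} gave ordinal algorithms for many classes, including ratio $e$ for transversal matroids. Singla~\cite{Singla} proved the matroid secretary conjecture using reversible updates of a reference set, and Huang~\cite{Huang} obtained the ratio $e$; see the merged paper~\cite{ABHHMS}. We borrow from this line of work the idea of maintaining an exact distribution of the algorithm's state and, in Section~\ref{sec:gen}, the use of reversible updates. Our lower bounds use the linear programming method of Buchbinder et al.~\cite{BJS}.

\section{Bipartite Matching}\label{sec:bip}

\subsection{Greedy on the Available Vertices}

Algorithm~\ref{alg:bip} maintains the set $S\subseteq L$ of arrived vertices and a set $A\subseteq R$ of available vertices. At time $t$, the set $A$ will have density $q(t)$, and greedy is run on subsamples of density $\lambda(t)$ in $L$ and $\mu(t)$ in $R$. With $t_0=\frac12e^{-2/3}\approx0.257$, we use the following schedule.
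\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & t_0\le t\le 1/2 & 1/2\le t\le 3/5 & 3/5\le t\le 1\\\hline
\lambda(t) & t & t & 3/5\\
\mu(t) & 3/5 & 3/(10t) & \frac12e^{1-5t/3}\\
q(t) & 1-\frac35\ln(t/t_0) & 3/(10t) & \frac12e^{1-5t/3}
\end{array}
\]
All three functions are continuous, $\mu$ is non-increasing, and
\begin{equation}\label{eq:schedule}
\lambda\le t,\qquad \mu\le q,\qquad q(t_0)=1,\qquad q'=-\mu/\lambda .
\end{equation}

\begin{algorithm}[t]
\caption{Bipartite Matching}\label{alg:bip}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{offline side $R$ and $n=|L|$}
\Output{matching $M$}
$S\leftarrow$ vertices arriving before time $t_0$, \ $A\leftarrow R$, \ $M\leftarrow\emptyset$\;
Give every $r\in R$ an independent Poisson clock of rate $1/\lambda(t)$ on $[t_0,1]$\;
\For{each arrival or clock ring, in order of time $t\ge t_0$}{
 Draw a fresh $\frac{\lambda(t)}{t}$-sample $W$ of $S$ and a fresh $\frac{\mu(t)}{q(t)}$-sample $B$ of $A$\;
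 \If{vertex $u$ arrives}{
  \textbf{if} $\Gamma(W\cup B+u)$ contains an edge $ur$ \textbf{then} add $ur$ to $M$ and remove $r$ from $A$\;
  Add $u$ to $S$\;
 }
 \If{the clock of $r$ rings, $r\in B$, and $\Gamma(W\cup B)$ does not cover $r$}{
  Remove $r$ from $A$\;
 }
}
\end{algorithm}

The output is a matching, since a vertex of $R$ leaves $A$ when it is matched. The clocks make every available vertex disappear at the same rate, whether or not it is in demand.

\begin{lemma}\label{lem:product}
At every time $t\in[t_0,1)$, the sets $S$ and $A$ are independent, $S$ is a $t$-sample of $L$, and $A$ is a $q(t)$-sample of $R$.
\end{lemma}
\begin{proof}
The pair $(S,A)$ is a finite Markov chain whose rates are continuous on $[t_0,1)$. Its forward equations therefore have a unique solution. The distribution
\[
P(S,A)=t^{|S|}(1-t)^{n-|S|}\,q^{|A|}(1-q)^{|R|-|A|}
\]
is correct at time $t_0$, and we verify that it solves these equations.

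Let $z_{ur}(S,A)=\Pr[ur\in\Gamma(W\cup B)]$, where $W$ and $B$ are drawn from $S$ and $A$ as in the algorithm. Put $z_u=\sum_r z_{ur}$, $z_r=\sum_u z_{ur}$, $z=\sum_{u,r}z_{ur}$, and $\kappa=\mu/(q\lambda)$. Each missing vertex arrives at rate $1/(1-t)$. For $u\in S$ and $r\in A$, the transitions are
\begin{align*}
(S-u,A)&\to(S,A-r) &&\text{at rate } \tfrac1{1-t}\cdot\tfrac t\lambda\, z_{ur}(S,A),\\
(S-u,A)&\to(S,A) &&\text{at rate } \tfrac1{1-t}\left(1-\tfrac t\lambda\, z_u(S,A)\right),\\
(S,A)&\to(S,A-r) &&\text{at rate } \kappa-\tfrac1\lambda\, z_r(S,A).
\end{align*}
The factor $t/\lambda$ comes from conditioning on $u\in W$.

We use the identity $P(S-u,A)/(1-t)=P(S,A)/t$ to compute the probability flow into a state $(S,A)$. For each $r\notin A$, the transitions that remove $r$ contribute
\[
P(S,A+r)\left(\frac{z_r(S,A+r)}\lambda+\kappa-\frac{z_r(S,A+r)}\lambda\right)=\kappa\,P(S,A+r).
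\]
Arrivals that stay unmatched contribute $P(S,A)\,(|S|/t-z(S,A)/\lambda)$. The flow out of $(S,A)$ is
\[
P(S,A)\left(\frac{n-|S|}{1-t}+\kappa|A|-\frac{z(S,A)}\lambda\right).
\]
The terms that depend on the graph cancel, and the net flow is
\[
P(S,A)\left(\frac{|S|}t-\frac{n-|S|}{1-t}-\kappa|A|\right)+\kappa\sum_{r\notin A}P(S,A+r).
\]
Since $q'=-\kappa q$ by~\eqref{eq:schedule}, this equals the derivative of $P(S,A)$ with respect to $t$.
\end{proof}

Fix a non-empty prefix $F$ and let $\nu=\nu(F)$. For $\lambda,\mu\in(0,1]$, let $g(\lambda,\mu)$ be the expected size of $\Gamma_F$ on a $\lambda$-sample of $L$ and an independent $\mu$-sample of $R$. A fixed maximum matching keeps $\lambda\mu\nu$ edges in expectation. The next lemma shows that greedy does at least as well when $\lambda+\mu=1$, and that otherwise the correction term is governed by a monotone function.

\begin{lemma}\label{lem:greedy}
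There are functions $\alpha,\beta:(0,1]^2\to[0,1]$ such that
\begin{align}
g(\lambda,\mu)/\nu&\ge\lambda\mu+\lambda\,\alpha(\lambda,\mu)\,(1-\lambda-\mu),\label{eq:alpha}\\
g(\lambda,\mu)/\nu&\ge\lambda\mu+\mu\,\beta(\lambda,\mu)\,(1-\lambda-\mu).\label{eq:beta}
\end{align}
The function $\alpha$ is non-increasing in $\lambda$ and non-decreasing in $\mu$. The function $\beta$ is non-decreasing in $\lambda$ and non-increasing in $\mu$.
\end{lemma}
\begin{proof}
We first recall the monotonicity of greedy. Compare two runs on $F$, where the second has a superset of the left vertices and a subset of the right vertices of the first. Call a vertex \emph{free} if it is present and currently uncovered. Throughout the scan, a left vertex free in the first run is free in the second, and a right vertex free in the second run is free in the first. Indeed, if only the first run takes an edge $ur$, then $u$ is free in the second run, so $r$ is not. If only the second run takes it, then $r$ is free in the first run, so $u$ is not. In both cases the invariant survives. Consequently, a covered vertex stays covered if we delete other vertices on its own side or add vertices on the opposite side.

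Now choose $ur$ uniformly at random from a fixed maximum matching in $F$, and let $U$ be the set of sampled vertices other than $u$ and $r$. Define
\[
\alpha=\Pr[\Gamma_F(U+u)\text{ covers }u],\qquad \beta=\Pr[\Gamma_F(U+r)\text{ covers }r].
\]
Coupling samples of different densities by inclusion shows that $\alpha$ and $\beta$ are monotone as claimed.

If the first event occurs and $u$ is sampled, then $u$ is covered, whether or not $r$ is sampled. The same holds for the second event and $r$. With probability at least $1-\alpha-\beta$ neither event occurs. In this case, by Lemma~\ref{lem:edge}, both vertices are covered if both are sampled. Counting covered vertices on the left and on the right gives
\[
g/\nu\ge\lambda\alpha+\lambda\mu(1-\alpha-\beta)\qquad\text{and}\qquad g/\nu\ge\mu\beta+\lambda\mu(1-\alpha-\beta).
\]
Averaging these with weights $1-\lambda$ and $\lambda$ gives~\eqref{eq:alpha}. The weights $\mu$ and $1-\mu$ give~\eqref{eq:beta}.
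\end{proof}

\begin{theorem}\label{thm:bip}
Algorithm~\ref{alg:bip} has competitive ratio $1/c<2.885$, where
\[
c=\tfrac35\left(1-e^{-2/3}\right)+\tfrac3{10}\ln\tfrac65=0.34664\ldots
\]
\end{theorem}
\begin{proof}
Condition on a vertex $u$ arriving at time $t\ge t_0$. By Lemma~\ref{lem:product}, $W$ is then a $\lambda$-sample of $L-u$ and $B$ is an independent $\mu$-sample of $R$. So $u$ receives an edge of $F$ with the probability that it is covered in the experiment defining $g(\lambda,\mu)$, given that it is sampled. Summing over $u$,
\[
\Ex|M\cap F|=\int_{t_0}^1\frac{g(\lambda(t),\mu(t))}{\lambda(t)}\,dt .
\]
We split the integral at $m=\sqrt{3/10}$. On $[t_0,m]$ we have $\lambda(t)=t$. On $[m,1]$ we substitute $s=\mu(t)=q(t)$. This variable decreases from $m$ to $t_0$, we have $dt/\lambda(t)=-ds/s$, and the schedule shows that $\lambda(t)=\mu(s)$. Writing $\delta(s)=1-s-\mu(s)$ and applying~\eqref{eq:alpha} and~\eqref{eq:beta}, we get
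\begin{align}
\Ex|M\cap F|&=\int_{t_0}^m\frac{g(s,\mu(s))+g(\mu(s),s)}s\,ds\notag\\
&\ge\nu\int_{t_0}^m\big(2\mu(s)+\gamma(s)\delta(s)\big)\,ds,\label{eq:main}
\end{align}
where $\gamma(s)=\alpha(s,\mu(s))+\beta(\mu(s),s)$. Since $\mu$ is non-increasing, Lemma~\ref{lem:greedy} shows that $\gamma$ is non-negative and non-increasing.

Direct integration gives $\int_{t_0}^m2\mu=c$ and
\[
2\int_{t_0}^m\delta=(1-t_0)^2-(1-m)^2-c>0.3479-0.3467>0 .
\]
On $[t_0,1/2]$ we have $\delta(s)=2/5-s$, and on $[1/2,m]$ we have $\delta(s)\le1-2\sqrt{3/10}<0$. Thus $\delta$ is positive before $2/5$ and negative afterwards. It follows that $\gamma(s)\delta(s)\ge\gamma(2/5)\delta(s)$ for all $s$, so $\int_{t_0}^m\gamma\delta\ge0$. Now~\eqref{eq:main} gives $\Ex|M\cap F|\ge c\nu$, and Lemma~\ref{lem:prefix} applies. For a graph with a single edge we have $g=\lambda\mu$, so the analysis is tight.
\end{proof}

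\subsection{A Lower Bound}

Our instance is a complete bipartite graph with $R=\{r_1,r_2\}$, $L=\{u_1,\dots,u_n\}$, and
\[
u_1r_1\succ u_1r_2\succ u_2r_1\succ u_2r_2\succ\dots\succ u_nr_1\succ u_nr_2 .
\]
An ordinal algorithm learns only the relative ranks of the arrived vertices. If just the first edge has positive weight, it must solve the classic secretary problem at $r_1$. If the first three edges have equal weight, the optimum doubles. We show that it cannot achieve the ratio $e$ in both cases.

We use two facts. First, Gilbert and Mosteller~\cite{GM} showed that for a rule that observes relative ranks and may select two candidates, the optimal probability of selecting the best one tends to $e^{-1}+e^{-3/2}$ as $n\to\infty$. The second fact is proved in the Appendix.

\begin{lemma}\label{lem:single}
On this instance, every ordinal algorithm satisfies
\[
\Pr[u_1r_1\in M]+\tfrac1{40}\Pr[u_2r_1\in M]\le0.37139+o(1).
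\]
\end{lemma}

\begin{theorem}\label{thm:biplower}
No randomized ordinal algorithm for bipartite matching is $2.719$-competitive, even if $|R|=2$. In particular, none is $e$-competitive.
\end{theorem}
\begin{proof}
Consider a $(1/c)$-competitive algorithm. Let $X=\Pr[u_1r_1\in M]$, $Y=\Pr[u_1\text{ is matched}]$, and $Z=\Pr[u_2r_1\in M]$. The prefixes of length one and three have matching numbers $1$ and $2$, so Lemma~\ref{lem:prefix} gives $X\ge c$ and $Y+Z\ge2c$. At most two online vertices are matched, so $Y\le e^{-1}+e^{-3/2}+o(1)\le0.59101+o(1)$. Hence
\[
1.05\,c\le X+\frac Z{40}+\frac Y{40}\le0.37139+0.014776+o(1).
\]
Letting $n\to\infty$ yields $c<0.36778<1/2.719$.
\end{proof}

\section{Matching in General Graphs}\label{sec:gen}

\subsection{Greedy on Half of the Vertices}

Fix a prefix $F$, let $\nu=\nu(F)$, and let $g(t)$ be the expected size of $\Gamma_F$ on a $t$-sample of all vertices. Up to density $1/2$, greedy again does at least as well as a fixed maximum matching.

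\begin{lemma}\label{lem:greedygen}
For $t\le1/2$, we have $g(t)\ge t^2\nu$.
\end{lemma}
\begin{proof}
Let $uv$ be an edge of a maximum matching in $F$, and condition on the set $U$ of other sampled vertices. If the hypothesis of Lemma~\ref{lem:edge} holds, both endpoints are covered with probability $t^2$. Otherwise, say $\Gamma_F(U+u)$ covers $u$. Then some endpoint is covered whenever $u$ is sampled: by assumption if $v$ is absent, and by maximality if $v$ is present. In both cases, the expected number of covered endpoints is at least $\min\{2t^2,t\}=2t^2$. Summing over the matching gives $2g(t)\ge2t^2\nu$.
\end{proof}

Algorithm~\ref{alg:gen} therefore lets its reference set $W$ grow only until time $1/2$. Afterwards, an arriving vertex replaces its greedy partner in $W$. The set $A\subseteq W$ of available vertices contains only unmatched vertices, so the output is a matching.

\begin{algorithm}[t]
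\caption{General Matching}\label{alg:gen}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{number of vertices $n$, and $p=2^{-5/3}$}
\Output{matching $M$}
$W\leftarrow$ vertices arriving before time $p$, \ $A\leftarrow W$, \ $M\leftarrow\emptyset$\;
Give every vertex an independent Poisson clock of rate $2/t$ on $[p,1/2]$\;
\For{each arrival or clock ring, in order of time $t\ge p$}{
 \If{vertex $v$ arrives}{
  Add $v$ to $W$\;
  Let $u$ be the partner of $v$ in $\Gamma(W)$, with $u=v$ if there is none\;
  \textbf{if} $u\in A$ \textbf{then} add $uv$ to $M$ and remove $u$ from $A$; \textbf{else} add $v$ to $A$\;
  \textbf{if} $t>1/2$ \textbf{then} $W\leftarrow W-u$ and $A\leftarrow A-u$\;
 }
 \If{the clock of $v\in A$ rings and $\Gamma(W)$ does not cover $v$}{
  Remove $v$ from $A$\;
 }
}
\end{algorithm}

The next lemma is the continuous-time counterpart of the availability computation in~\cite{EFGT}.

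\begin{lemma}\label{lem:avail}
At time $t\in[p,1/2]$, for every vertex set $S$ and every $v\in S$,
\[
\Pr[v\in A\mid W=S]=a(t):=\tfrac13+\tfrac23(p/t)^3 .
\]
In particular, $a(1/2)=1/2$.
\end{lemma}
\begin{proof}
Let $P(S)=\Pr[W=S]=t^{|S|}(1-t)^{n-|S|}$ and $f(S,v)=\Pr[W=S,\ v\in A]$. Suppose $v$ has a partner $u$ in $\Gamma(S)$, and consider the arrival that completes $S$. If it is $u$, then $v$ is unavailable afterwards. If it is $v$, then $v$ becomes available exactly when $u$ is not. Any other arrival does not affect $v$. Thus
\[
(1-t)f'(S,v)=\sum_{x\in S-u-v}f(S-x,v)+P(S-v)-f(S-v,u)-(n-|S|)f(S,v).
\]
If $v$ has no partner in $\Gamma(S)$, we get instead
\[
(1-t)f'(S,v)=\sum_{x\in S-v}f(S-x,v)+P(S-v)-\left(n-|S|+\frac{2(1-t)}t\right)f(S,v).
\]
Upon substituting $f(S,v)=a(t)P(S)$, both equations become $ta'=1-3a$. The stated function satisfies this equation and $a(p)=1$. The lemma follows because the linear system has a unique solution.
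\end{proof}

\begin{lemma}\label{lem:swap}
The expected number of edges of $F$ accepted after time $1/2$ is $g(1/2)$.
\end{lemma}
\begin{proof}
Condition on $|W|=k$ at time $1/2$. A \emph{configuration} $(W,v_1,\dots,v_{n-k})$ consists of a set of $k$ vertices and an ordering of the others. Initially we take the current set $W$ and the future arrivals in their order, which gives a uniformly random configuration. In round $j$, the algorithm finds the partner $u$ of $v_j$ in $\Gamma(W+v_j)$, possibly $u=v_j$. We then replace $W$ by $W+v_j-u$ and the entry $v_j$ by $u$. This leaves the set $W+v_j$ unchanged, so doing it twice restores the configuration. Each round is therefore a bijection, and the configuration remains uniformly distributed.

Now condition on the initial configuration, which determines all later ones. We claim that every vertex of the current set $W$ is available with probability exactly $1/2$. Initially this is Lemma~\ref{lem:avail}, because given $W$, the order of future arrivals is independent of the past. When $v_j$ replaces $u\ne v_j$, it becomes available exactly if $u$ was not, and the other vertices are unaffected. When $u=v_j$, the sets $W$ and $A$ do not change. This proves the claim.

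Let $g_i$ be the expected size of $\Gamma_F$ on a uniformly random set of $i$ vertices. In each round, the arriving vertex is a uniformly random member of a uniformly random set of size $k+1$. It is covered by $\Gamma_F$ with probability $2g_{k+1}/(k+1)$, and by the claim its edge is then accepted with probability $1/2$. The expected total is
\[
\sum_{k=0}^{n-1}2^{-n}\binom nk\frac{n-k}{k+1}\,g_{k+1}=\sum_{k=0}^{n-1}2^{-n}\binom n{k+1}g_{k+1}=g(1/2).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gen}
Algorithm~\ref{alg:gen} has competitive ratio at most $\left(\frac14+2^{-10/3}\right)^{-1}<2.864$.
\end{theorem}
\begin{proof}
For $t\in[p,1/2]$, consider the probability that $v$ is covered by $\Gamma_F(W)$ upon arrival, given that it arrives at time $t$. These probabilities sum to $2g(t)/t$ over all $v$. By Lemma~\ref{lem:avail}, the partner is available with probability $a(t)$, whatever the set of earlier arrivals. Lemmas~\ref{lem:greedygen} and~\ref{lem:swap} now give
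\[
\Ex|M\cap F|=\int_p^{1/2}\frac{2a(t)g(t)}t\,dt+g(1/2)\ge\nu\left(\int_p^{1/2}2t\,a(t)\,dt+\frac14\right).
\]
The last integral equals $\frac1{12}+p^2-\frac83p^3=2^{-10/3}$, and Lemma~\ref{lem:prefix} completes the proof.
\end{proof}

\subsection{A Lower Bound}

As in the bipartite case, we use instances whose three best edges form a path with the best edge in the middle. Now the algorithm is uncertain about both endpoints of that edge, and the separation from the cardinal model is larger. The proof is in the Appendix.

\begin{theorem}\label{thm:genlower}
No randomized ordinal algorithm for matching in general graphs is $2.427$-competitive. In particular, none is $12/5$-competitive.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:single}}

Let $x_i$ and $y_i$ be the probabilities that the $i$-th arrival is matched to $r_1$, given that its relative rank is $1$ and $2$, respectively, with $y_1=0$. This relative rank is uniform on $\{1,\dots,i\}$ and independent of the past. Since $r_1$ must still be unmatched,
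\begin{equation}\label{eq:lp}
x_i+\sum_{j<i}\frac{x_j+y_j}j\le1\qquad\text{and}\qquad y_i+\sum_{j<i}\frac{x_j+y_j}j\le1 .
\end{equation}
Conditioning on the positions of $u_1$ and $u_2$ gives
\[
X:=\Pr[u_1r_1\in M]=\frac1n\sum_ix_i,\qquad
Z:=\Pr[u_2r_1\in M]=\frac1n\sum_i\left(\frac{n-i}{n-1}\,x_i+\frac{i-1}{n-1}\,y_i\right).
\]

We construct dual multipliers. Let $\epsilon=1/40$, $\sigma=\frac{1+\epsilon}{1+2\epsilon}=\frac{41}{42}$, and
\[
h(t)=\begin{cases}(1+\epsilon)\,t\ln(\sigma/t)+\epsilon t^2,&0<t\le\sigma,\\(1+\epsilon)\,t(1-t),&\sigma\le t\le1.\end{cases}
\]
This function is continuous. On $(0,\sigma]$, its derivative $h'(t)=(1+\epsilon)(\ln(\sigma/t)-1)+2\epsilon t$ is decreasing, positive near $0$, and negative at $0.36559$. Let $\tau<0.36559$ be its zero. Then
\[
h(\tau)=\tau\,(1+\epsilon(1-\tau))<0.37139 .
\]
Define $\Phi(t)=h(\max\{t,\tau\})$ and
\[
\phi(t)=\big(1+\epsilon(1-t)-\Phi(t)/t\big)_+,\qquad\psi(t)=\big(\epsilon t-\Phi(t)/t\big)_+ .
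\]
On $(0,\tau]$ both functions vanish. On $[\tau,\sigma]$ we have $\phi=-h'$ and $\psi=0$. On $[\sigma,1]$ we have $\phi=t$ and $\psi=(1+2\epsilon)t-(1+\epsilon)$. So both are Lipschitz, $\phi+\psi=-\Phi'$ everywhere, and $\Phi(t)=\int_t^1(\phi+\psi)$.

Multiply the two inequalities in~\eqref{eq:lp} by $\phi(i/n)/n$ and $\psi(i/n)/n$, and sum over $i$. The right-hand side is $\Phi(0)+O(1/n)$. With $t=j/n$, the coefficients of $x_j$ and $y_j$ are, up to an error of $O(1/(nj))$,
\[
\frac{\phi(t)+\Phi(t)/t}n\ge\frac{1+\epsilon(1-t)}n\qquad\text{and}\qquad\frac{\psi(t)+\Phi(t)/t}n\ge\frac{\epsilon t}n .
\]
Since $x_j,y_j\in[0,1]$, we conclude that $X+\epsilon Z\le h(\tau)+O((\log n)/n)$.\qed

\subsection{Proof of Theorem~\ref{thm:genlower}}

Consider a $(1/c)$-competitive algorithm. Let $N$ be large and $n=N^3$. For $0\le k,l\le N$, the graph $G_{kl}$ consists of a complete bipartite graph on $\{u_0,\dots,u_k\}$ and $\{r_0,\dots,r_l\}$, padded with isolated vertices to $n$ vertices in total. The edges $u_ir_j$ are ordered lexicographically by $(i+j,i)$, with larger being better. For $k,l\ge1$, the best edge is $u_kr_l$, and the next two are the disjoint edges $u_kr_{l-1}$ and $u_{k-1}r_l$.

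\paragraph{Coupling the runs.}
We use the same random bits on all these graphs, and we give each $u_i$ and $r_j$ an independent uniform time in $[0,1]$. In the run on $G_{kl}$, a non-isolated vertex with time $t$ is presented at position $\lceil nt\rceil$, and unused positions are filled with isolated vertices. If a vertex finds its position taken, the run stops. This has probability $O(1/N)$, and otherwise the arrival order is uniformly random. The coupling has the following property, as well as the symmetric one for the second index.
\begin{quote}
$(*)$ For $i\le k$, the runs on $G_{kl}$ and $G_{il}$ agree until one of $u_{i+1},\dots,u_k$ arrives. The run on $G_{il}$ is independent of the times of these vertices.
\end{quote}
For the run on $G_{kl}$, we define the following functions of time.
\begin{itemize}
\item $x_{kl}(t)$ is the probability density of accepting $u_kr_l$ at time $t$.
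\item $y_{kl}(t)$, for $k\ge1$, is the density of accepting $u_{k-1}r_l$ at time $t$ with $u_k$ already present.
\item $b_{kl}(t)$ is the probability that $r_l$ is present and unmatched at time $t$.
\end{itemize}
Define $\bar y_{kl}$ and $\bar b_{kl}$ in the same way with the two sides exchanged. An edge can be accepted only when its second endpoint arrives, so $x_{kl}\le2t$ and $y_{kl},\bar y_{kl}\le2t^2$. We drop the subscripts to denote averages over $1\le k,l\le N$. Shifting an index by one changes the averages of $x$, $b$ and $\bar b$ by $O(1/N)$. All error terms below are uniform in $t$.

\paragraph{Linear constraints.}
By $(*)$, the density of accepting $u_{k-1}r_l$ before $u_k$ arrives is $(1-t)x_{k-1,l}(t)$. Lemma~\ref{lem:prefix}, applied to the prefixes of length one and three, therefore gives
\[
\int_0^1x\,dt\ge c-o(1)\qquad\text{and}\qquad\int_0^1\big(x+2(1-t)x+y+\bar y\big)\,dt\ge2c-o(1).
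\]
Let $\epsilon=1/20$. Averaging these with weights $1-\epsilon$ and $\epsilon$ yields
\begin{equation}\label{eq:obj}
(1+\epsilon)c\le\int_0^1\Big(\big(1+2\epsilon(1-t)\big)x+\epsilon(y+\bar y)\Big)\,dt+o(1).
\end{equation}

For $1\le i\le k$, consider the event that $r_l$ is matched to $u_i$ or $u_{i-1}$ at a moment when $u_i$ is the best present vertex of its side. These events are disjoint, so $(*)$ gives
\[
b_{kl}(t)\le t-\sum_{i=1}^k\int_0^t(1-s)^{k-i}\big(x_{il}(s)+y_{il}(s)\big)\,ds .
\]
We average over $k$ and $l$, using $\sum_{k=i}^N(1-s)^{k-i}=(1-(1-s)^{N-i+1})/s$. Since $x_{il}+y_{il}\le4s$, replacing this sum by $1/s$ causes an error of at most $\frac4N\sum_{i=1}^N\frac1{N-i+2}=o(1)$. Hence $b(t)\le t-\int_0^t\frac{x+y}s\,ds+o(1)$, and likewise for $\bar b$ with $\bar y$. To accept $u_kr_l$ when one endpoint arrives, the other must be present and unmatched. By $(*)$ this gives $x_{kl}\le b_{k-1,l}+\bar b_{k,l-1}$. Altogether, for almost every $t$,
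\begin{equation}\label{eq:con}
x(t)+\int_0^t\frac{2x(s)+y(s)+\bar y(s)}s\,ds\le2t+o(1).
\end{equation}

\paragraph{A dual solution.}
Let $h(t)=(1+2\epsilon)\,t(1-t)+2\epsilon t^2\ln t$. On $(0,1]$ it satisfies
\[
-h'+2h/t=1+2\epsilon(1-t),\qquad h/t\ge1-t,\qquad h''\le-1.9 .
\]
Since $h'(1/2)=(1/2-\ln2)/10<0$, its maximizer $\tau$ is smaller than $1/2$. Put $\Phi(t)=h(\max\{t,\tau\})$, so that $\Phi(1)=0$. Multiplying~\eqref{eq:con} by $-\Phi'\ge0$ and integrating gives
\[
\int_0^1\left(\Big(-\Phi'+\frac{2\Phi}t\Big)x+\frac\Phi t\,(y+\bar y)\right)dt\le2\int_0^1\Phi\,dt+o(1).
\]
For $t\ge\tau$, the coefficient of $x$ equals $1+2\epsilon(1-t)$. For $t<\tau$ it is at least this large, because $2h(\tau)=\tau(1+2\epsilon(1-\tau))$ and $t(1+2\epsilon(1-t))$ is increasing. The coefficient of $y+\bar y$ is at least $1-t$, and $y+\bar y\le4$. Comparing with~\eqref{eq:obj} and letting $N\to\infty$, we obtain
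\[
(1+\epsilon)c\le2\int_0^1\Phi\,dt+4\int_0^1\big(\epsilon-(1-t)\big)_+\,dt\le h(\tau)+2\int_{1/2}^1h\,dt+2\epsilon^2 .
\]
The bound on $h''$ gives $h(\tau)\le h(1/2)+h'(1/2)^2/3.8<0.2578$, and
\[
\int_{1/2}^1h\,dt=\frac{11}{120}+\frac1{10}\left(\frac{\ln2}{24}-\frac7{72}\right)<0.08484 .
\]
Thus $1.05\,c<0.43248$, and so $c<0.4119<1/2.427$.\qed

\end{document}
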